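# Tangential centers of Hamiltonians with separated variables

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $F=f(x)+g(y)$, where $f,g$ are complex polynomials of degrees $n,m\ge2$. Let $o=(x_0,y_0)$ be a Morse point of $F$, normalized by $f(x_0)=g(y_0)=0$, with vanishing cycle $\delta(t)$.

A polynomial 1-form $\omega$ is a *tangential center* if $\int_{\delta(t)}\omega\equiv0$. The *tangential center problem* asks for all such forms. The *monodromy problem* asks when the monodromy orbit of $\delta$ spans $H_1(F^{-1}(t),\mathbb Q)$.

**Previous results.** Ilyashenko [Il] solved both problems for generic Hamiltonians. Christopher and Mardešić [CM] solved them for $f(x)+y^2$, and López García [LG] studied $f(x)+y^4$. The strongest result I know for separated variables is due to López-García and Valencia [LV]. It assumes real coefficients, real critical points, $\gcd(n,m)\le2$ and $nm\le2500$, and they predict that the last bound is unnecessary. The recent paper [ABCR] treats cubic Hamiltonians and one quartic family, and records that the general problem is open.

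Here the degrees, the coefficients and the other critical points are arbitrary.

### A criterion for all $f$ and $g$

Let $J_f$ be the space of polynomials in $x$ of degree at most $n-2$. Define operators $A,D$ on $J_f$ by Euclidean division:
$$f\varphi=f'\tilde\varphi+A\varphi,\qquad D\varphi=\tilde\varphi\,'.$$
Do the same for $g$. On $J=J_f\otimes J_g$, write $A$ for $A\otimes1+1\otimes A$ and $D$ for $D\otimes1+1\otimes D$.

Modulo *relatively exact* forms $dB+C\,dF$, every $\omega$ can be written as $\sum F^i\omega_i$ with $d\omega_i=R_i\,dx\wedge dy$ and uniquely determined $R_i\in J$ [Ga].

**Theorem 1.** *Let $Z$ be the largest subspace of $\{R\in J:R(o)=0\}$ stable under $A$ and $D$. Then $\omega$ is a tangential center if and only if every $R_i$ lies in $Z$. The span of the orbit of $\delta$ has codimension $\dim Z$.*

### The geometric classification

If $f=P\circ h$, we call $P$ a left factor and $h$ a right factor of $f$. Let $x_\pm(t)$ be the two roots of $f=t$ near $x_0$. Put $\Delta\Phi=\Phi(x_+)-\Phi(x_-)$ for $\Phi\in\mathbb C[x]$, and define $\Delta\Psi$ likewise for $\Psi\in\mathbb C[y]$. Consider three kinds of polynomial forms.

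* **Composition forms:** pull-backs under $(x,y)\mapsto(h(x),y)$, where $h$ is a right factor of $f$ with $h'(x_0)=0$, and their analogues for $g$.
* **Exchange forms:** $\Phi_1\,d\Psi_2-\Phi_2\,d\Psi_1$, where $\Delta\Phi_i\equiv\Delta\Psi_i$ for $i=1,2$.
* **Darboux forms:** forms $\eta$ with $d\eta(o)=0$ such that $(F-c)^{-s}\eta$ is closed for some $c\in\mathbb C$ and $0<s<2$.

All three are tangential centers. A composition form is invariant under $x_+\leftrightarrow x_-$, which reverses $\delta$. For exchange forms, $\int_\delta\Phi\,d\Psi=\int_0^t\Delta\Phi(t-u)\,d\Delta\Psi(u)$ is symmetric in $\Delta\Phi$ and $\Delta\Psi$. The integral of a Darboux form is a constant multiple of $(t-c)^s$ and is $O(t^2)$, so it vanishes.

Call a polynomial *exceptional* if, after an affine change of variable, it is $P(x^2)+c$ with $P$ an odd polynomial of degree $3,5,7$ or $9$.

**Theorem 2.** *Suppose that neither $f$ nor $g$ has an exceptional left factor. Then, modulo relatively exact forms, the tangential centers are exactly the $\mathbb C[F]$-linear combinations of composition, exchange and Darboux forms.*

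The hypothesis holds for all indecomposable polynomials, and in all degrees not divisible by $6$, $10$ or $14$.

**Theorem 3.** *If $\gcd(n,m)\le2$, then for arbitrary $f,g$ every tangential center is a sum of composition forms and a relatively exact form. The span of the orbit of $\delta$ has dimension $(n-n/n_1)(m-m/m_1)$. Here $n_1$ and $m_1$ are the least degrees of right factors of $f$ and $g$ that are critical at $x_0$ and $y_0$.*

Theorem 3 contains the two hyperelliptic theorems of [CM]. It also proves the prediction of [LV] at Morse points, without any reality assumption.

The hypothesis of Theorem 2 cannot be dropped: §8 exhibits a fourth mechanism in degrees $(6,3)$. When an exceptional left factor is present and $\gcd(n,m)>2$, Theorem 1 still computes all tangential centers, but I do not give a geometric list.

The use of the Fourier transform and of Goursat's lemma follows Katz [Ka]. The use of Schur rings follows Pakovich and Muzychuk [PM]. Conjugating a Hodge grading by Galois automorphisms is a standard device from complex multiplication.

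## 2. The operators $A$ and $D$

A *module* will mean a vector space with operators $A,D$.

**The Faber basis.** After an affine change of $x$, assume that $f$ is monic with no $x^{n-1}$ term. Put $z=f^{1/n}$ and expand $x(z)=z(1+\sum_{s\ge2}t_sz^{-s})$. Let $\Phi_j(x)$ be the polynomial part of $z^j$. The classical Grunsky formula is $\Phi_j=z^j+j\sum_{l\ge1}b_{jl}z^{-l}$, where
$$\sum b_{jl}z^{-j}w^{-l}=-\log\frac{x(z)-x(w)}{z-w}=-\log\Big(1-\sum_{j,l\ge1}t_{j+l}z^{-j}w^{-l}\Big).\tag{1}$$
The polynomials $\varphi_j=\Phi_j'/j$, $0<j<n$, form a basis of $J_f$. Expanding $f\varphi_j-f'\Phi_j/n$ in $z$ gives
$$D\varphi_j=\frac jn\varphi_j,\qquad A\varphi_j=-\sum_{0<l<n}(j+l)b_{jl}\,\varphi_{n-l}.\tag{2}$$
For the pairing $\langle\varphi_j,\varphi_l\rangle=\delta_{j+l,n}$, the operator $A$ is symmetric and $D-\frac12$ is antisymmetric. Hence $\operatorname{End}J_f$ is the module of $f(x)-f(y)$, with $D$ shifted by $-1$.

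**Local exponents.** The operator $A$ is multiplication by $f$ on $\mathbb C[x]/(f')$, so it is semisimple. Let $\Lambda$ be the block diagonal part of $D$ with respect to the eigenspaces of $A$.

If $A\varphi=c\varphi$, then $D\varphi=((f-c)\varphi/f')'$. So a point of multiplicity $e$ in $f^{-1}(c)$ contributes the eigenvalues $1/e,\dots,(e-1)/e$ to $\Lambda$. Thus $D$ and $\Lambda$ have their spectra in $(0,1)$ on $J_f$, and in $(0,2)$ on $J$. The evaluations $\alpha$ at $x_0$ and $\beta$ at $y_0$ satisfy
$$\alpha A=0,\quad\alpha\Lambda=\tfrac12\alpha,\qquad\beta A=0,\quad\beta\Lambda=\tfrac12\beta.\tag{3}$$

**Differential equations.** For $R=\varphi(x)\psi(y)$ put $\eta_R=\tilde\varphi\psi\,dy-\varphi\tilde\psi\,dx$, and extend linearly to $J$. Then
$$dF\wedge\eta_R=(FR-AR)\,dx\wedge dy,\qquad d\eta_R=DR\,dx\wedge dy.\tag{4}$$
Let $I(t)\in J^*$ send $R$ to the integral of a primitive of $R\,dx\wedge dy$ over a cycle in $F^{-1}(t)$. By (4),
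$$I'(t)\circ(t-A)=I(t)\circ D.\tag{5}$$
The same system on $J_f$ is solved by $\varphi_j\mapsto\sum c_i\Phi_j(x_i(t))/j$, where the $x_i(t)$ are the roots of $f=t$ and $\sum c_i=0$. Its monodromy is the reduced permutation representation of $f$.

Comparing two coefficients in (5) gives, on any submodule:

$(*)$ If $t^s(v+O(t))$ is a solution with $s>0$ and $v\ne0$, then $s$ is an eigenvalue of $\Lambda$.

Let $\theta$ act on the Brieskorn module $\Omega^2/dF\wedge d\Omega^0$ by $\theta[d\omega]=[dF\wedge\omega]$. By (4),
$$F\theta^iR=\theta^iAR+\theta^{i+1}(D+i)R.$$
So the Brieskorn module is $J[\theta]$, and $\mathbb C[F]M=M[\theta]$ for every submodule $M\subset J$. Multiplication by $F$ is $\nabla=\theta^2\partial_\theta+A+\theta D$. We write $M(\theta)$ for the connection $(M\otimes\mathbb C(\theta),\nabla)$.

The solutions of $J(\theta)$ are $R\mapsto\int_\gamma Re^{-F/\theta}dx\,dy$, where $\gamma$ lies in the complexification of
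$$V=H_2(\mathbb C^2,\{\operatorname{Re}F\gg0\};\mathbb Q)=V_f\otimes V_g.$$
Substitute $x=\theta^{1/n}\xi$, and similarly for $y$. This gives an identification $V^*\otimes\mathbb C=J$ under which the solution matrix is
$$(1+o(1))\,\theta^D\qquad(\theta\to+\infty).\tag{6}$$
The line $\mathbb C\varphi_j$ is the $e^{2\pi ij/n}$-eigenline of the monodromy on $V_f^*$. So an automorphism of $\mathbb C$ acts on the indices by $j\mapsto uj \bmod n$ for a unit $u$. In particular, complex conjugation on $J$ sends $D$ to $2-D$.

## 3. Proof of Theorem 1

The polynomial $F$ is tame. We use the following published facts.

1. The Gauss–Manin system of $F$ has a submodule with constant quotient that underlies a polarizable pure $\mathbb Q$-Hodge module. Let $\mathcal M$ be this submodule with its constant summands removed. Then $J(\theta)$ is the generic fiber of the Fourier–Laplace transform of $\mathcal M$. Up to a fixed power of $\theta$, the lattice $J[\theta]$ equals $\sum_{j\ge0}\theta^{i+j}\mathrm{Fil}_i\mathcal M$ for $i\gg0$, where $\mathrm{Fil}$ is the Hodge filtration [Sab, §§1, 4].

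2. A polarizable pure Hodge module on the line is semisimple as a $\mathcal D$-module. Its $\mathcal D$-module endomorphisms form a Hodge structure of weight $0$. The components of this structure shift $\mathrm{Fil}$ by integers, and complex conjugation reverses the shift. This is the theorem of the fixed part [De, §1], together with the description of $\mathrm{Fil}$ on minimal extensions [Sai, §3.2].

Since $\mathcal M$ is regular and has no constant summand, $J(\theta)$ is semisimple and has the same endomorphisms as $\mathcal M$. The endomorphism algebra is defined over $\mathbb Q$ compatibly with $V$. Hence $\operatorname{Aut}\mathbb C$ permutes the subconnections.

All this also applies to direct sums of such $J$'s. Taking $g=y^2$, it applies to $J_f$.

**Proposition 4.** *In any of these modules the following hold.*

*(a) Every endomorphism of the connection is a sum of terms $\theta^i\pi_i$, with $\pi_i$ constant, $\pi_iA=A\pi_i$ and $\pi_iD=(D+i)\pi_i$.*

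*(b) The module is semisimple, and $M(\theta)$ is irreducible for every simple submodule $M$.*

*(c) Suppose that no two simple summands of a submodule $M$ differ by a nonzero integer shift of $D$. Then every subconnection of $M(\theta)$ is $M'(\theta)$ for a submodule $M'$.*

*Proof.* Grade matrices by the eigenvalues of $\operatorname{ad}D$. An endomorphism is a Laurent polynomial $\pi=\sum\theta^l\pi_l$. By (6), it acts on $V^*\otimes\mathbb C$ as $\Pi=\lim\theta^D\pi\theta^{-D}$. So the degree $-l$ part of $\Pi$ is the degree $-l$ part of $\pi_l$.

By facts 1 and 2, we may assume that $\pi J[\theta]\subset\theta^iJ[\theta]$ and $\bar\pi J[\theta]\subset\theta^{-i}J[\theta]$ for some $i$. Then $\Pi$ has only degrees $\le-i$, and $\bar\Pi$ has only degrees $\le i$. Conjugation reverses degrees, so $\Pi$ is homogeneous of degree $-i$.

The equation $[\nabla,\pi]=0$ shows that the top coefficient $\pi_l$ is homogeneous of degree $-l$. It is therefore a nonzero component of $\Pi$, and $l=i$. This proves (a).

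For (b), the $\theta^0$ term of a projector onto $M(\theta)$ is a module projector onto $M$. If $M$ is simple, its endomorphisms $\pi_i$ with $i\neq0$ are nilpotent and their kernels are submodules, so they vanish. Thus $\operatorname{End}M(\theta)=\mathbb C$.

In (c), all projectors are constant by (a). ∎

*Proof of Theorem 1.* The solution of (5) defined by $\delta$ is $ct\,\alpha\otimes\beta+O(t^2)$ with $c\ne0$. On $Z$ it is $O(t^2)$, so it vanishes by $(*)$. Thus $Z[\theta]=\mathbb C[F]Z$ consists of tangential centers.

Compose integration over $\delta$ with the substitution $t^i\mapsto i!\,\theta^i$. This gives a $\mathbb C[\theta]$-linear map $J[\theta]\to\mathbb C[[\theta]]$ whose kernel is stable under $\nabla$. So the kernel is the intersection of $J[\theta]$ with a subconnection.

Write $J=Z\oplus M$ as a module. The functional $\alpha\otimes\beta$ is nonzero on every simple submodule of $M$. By (3), each such submodule has $1$ as an eigenvalue of $\Lambda$, and it has no other integer eigenvalue. So Proposition 4(c) applies. A kernel larger than $Z[\theta]$ would contain a nonzero submodule of $M$, whose elements would all vanish at $o$. This is impossible.

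Finally, the period matrix of $J$ is generically invertible [Ga], and periods have moderate growth. By Cramer's rule, the codimension of the span of the orbit equals the $\mathbb C[F]$-rank of its annihilator. This rank is $\dim Z$. ∎

## 4. Atoms and the proof of Theorem 3

Call the simple summands of $J_f$ and $J_g$ *atoms*. An atom $W$ of $f$ is spanned by the $\varphi_j$ with $j$ in an *index set* $S$. Its *exponents* are the numbers $j/n$, $j\in S$. By Proposition 4 and the Fourier transform, the atoms correspond through (5) to the irreducible constituents of the reduced permutation representation. Pull-back identifies the atoms of a left factor with atoms of $f$.

Let $\mathfrak g\subset\mathfrak{gl}(J_f)\oplus\mathfrak{gl}(J_g)$ be the Lie algebra generated by $A$ and $D$. It is reductive by Proposition 4. Its derived algebra $\mathfrak s$ is irreducible on each atom. The diagonal matrices in $\mathfrak s$ form a Cartan subalgebra.

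For $u$ prime to $nm$, let $D^{(u)}$ be the operator on $J_f\oplus J_g$ obtained by replacing each eigenvalue $r$ of $D$ by the fractional part of $ur$.

**Lemma 5.** *The algebra $\mathfrak s$ is stable under $\operatorname{Aut}\mathbb C$. Hence multiplication of indices by $u$ permutes the atoms and the roots of $\mathfrak s$. Moreover, $D^{(u)}$ lies in $\mathfrak s$ after its mean is subtracted on each atom.*

*Proof.* A simple ideal $\mathfrak a$ of $\mathfrak s$ is a simple submodule of $\operatorname{End}J_f\oplus\operatorname{End}J_g$. The intersection pairing identifies $V_{-f}$ with $V_f^*$ over $\mathbb Q$. So for $\sigma\in\operatorname{Aut}\mathbb C$, the space $\sigma\mathfrak a$ corresponds to an irreducible subconnection.

This space contains nonzero diagonal matrices, which are monodromy invariant. The subconnection therefore lies in the sum of those simple summands on which $\operatorname{ad}D$ has an integer eigenvalue. The only possible integer eigenvalue is $0$. By Proposition 4(c), $\sigma\mathfrak a$ is a submodule.

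Thus $\mathfrak s$ normalizes $\sigma\mathfrak s$, which is semisimple and irreducible on each atom. So $\mathfrak s\subset\sigma\mathfrak s$ modulo scalars on the atoms. Comparing traces and dimensions gives $\mathfrak s=\sigma\mathfrak s$. ∎

Call an atom $W$ *visible* if the restriction $v_W\in W^*$ of $\alpha$ or $\beta$ is nonzero. Let $Z_f$ and $Z_g$ be the sums of the invisible atoms.

By $(*)$, every primitive $\Phi$ of an element of $Z_f$ satisfies $\Delta\Phi=0$. By the Lüroth argument of [CM], $\ker\Delta=\mathbb C[h]$, where $h$ is the right factor of least degree that is critical at $x_0$. So $Z_f$ is the pull-back of $J_P$, where $f=P\circ h$. Therefore
$$Z=(Z_f\otimes J_g+J_f\otimes Z_g)\oplus Z'.\tag{7}$$
The first summand comes from composition forms. The second lies in the sum of the products $W\otimes W'$ of visible atoms.

Identify $\mathfrak s$-isomorphic atoms with one another. By (3), $v_W$ is a joint eigenvector of the $\mathfrak s$-components of $A$ and $\Lambda$. Since $\Lambda-D\in\mathfrak s$, its eigenvalues determine the action of the center of $\mathfrak g$ on $W$. Hence:

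$(**)$ If visible atoms are isomorphic for $\mathfrak s$ but not for $\mathfrak g$, their vectors $v_W$ lie in different joint eigenspaces.

Distinct atoms of one polynomial are never $\mathfrak g$-isomorphic, because their exponents differ.

*Proof of Theorem 3.* Choose $u\equiv1\bmod n$ with $u\equiv-1\bmod m$. Then $D+D^{(u)}$ equals $2D$ on $J_f$ and $1$ on $J_g$. Since $D$ has simple spectrum on $J_f$, it has a nonzero component in every simple ideal that acts there. By Lemma 5, no simple ideal acts on both $J_f$ and $J_g$. So every $W\otimes W'$ is simple.

A simple submodule of $Z'$ would give a nontrivial relation $\sum c_i\,v_{W_i}\otimes v_{W_i'}=0$, where the $W_i\otimes W_i'$ are distinct and mutually isomorphic. The $W_i$ are then distinct and $\mathfrak s$-isomorphic, which contradicts $(**)$. So $Z'=0$, and the theorem follows from (7) and Theorem 1. ∎

## 5. The shape of an atom

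By [PM, §3], each rational constituent of the permutation representation is the part belonging to one left factor and to no smaller one. So every atom is a conjugate, by a unit, of the atom containing the index $1$ for some left factor. We replace $f$ by that left factor.

**Lemma 6.** *Up to an affine change of $x$, the polynomial $f$ and the index set $S\ni1$ have one of the following types.*

* *(T) $f=P\circ T_k$, with $T_k$ a Chebyshev polynomial, $k\ge3$, and $S=\{j\equiv\pm1\bmod k\}$.*
* *(I) $f=P(x^k)$, with $k\ge2$, and $S=\{j\equiv1\bmod k\}$.*
* *(II) $f=P(h^k)$, with $k\ge1$, and $S=\{j\equiv1\bmod k,\ q\nmid j\}$. Here $h=x^rH(x^k)$ has degree $q\ge4$ prime to $k$, and $Q=x^rH(x)^k$ has doubly transitive monodromy.*

*In each case $p=\deg P$ is the number of translations of $\mathbb Z/n$ that preserve $S$.*

*Proof.* The index sets, together with $\{0\}$, are the basic sets of a Schur ring over $\mathbb Z/n$. It is dual to the Schur ring of the monodromy group. Its distinguished subgroups correspond to the left factors.

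The translations preserving $S$ form such a subgroup, which gives $f=P\circ f_1$. Restriction to a block shows that $S$ is the preimage of the corresponding set for $f_1$. So we may assume $p=1$.

A Schur ring over a cyclic group with this property is a tensor product of rings of rank two and one normal ring [EP, §4.1]. A normal ring consists of the orbits of a group $\Gamma$ of units modulo some $n_0$, and its automorphism group is $\mathbb Z/n_0\rtimes\Gamma$. Absorb the factors of order $2$ and $3$ into the normal ring.

An orbit ring is self-dual, so the left factor of degree $n_0$ has monodromy group $\mathbb Z/n_0\rtimes\Gamma$. Consider the Lagrange resolvent $\sum_l e^{-2\pi il/n_0}x_l$ on its Galois closure. The points over infinity are indexed by $a\in\Gamma$, $0<a<n_0$. By the expansion of $x(z)$, the resolvent has a simple pole at $a=1$ and a zero of order at least $n_0-a$ at every other $a$. It has no other poles. Hence $\Gamma\subset\{\pm1\}$, and this left factor is a power or a Chebyshev polynomial.

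A rank two factor of order $q\ge4$ gives a doubly transitive left factor, which is neither a power nor a Chebyshev polynomial. Apply Ritt's second theorem [Ri] to it and to the left factor of coprime degree $n/q$. The latter must be a power, and $f$ has type II. ∎

From now on $N=\dim W\ge2$. In types I and II write $f=P_0(x^k)$, so that $P_0=P$ or $P_0=P\circ Q$. Since $S$ contains two indices differing by $k$, the integer $k$ is the largest one with $f\in\mathbb C[x^k]$.

Write $f=x^n+\sum a_sx^{n-s}$, and let $d<n$ be the least $s$ with $a_s\ne0$. In type T we have $d=2$. In types I and II we have $k\mid d$. In type II we also have $d<q$.

**Lemma 7.** *If $d\ge3$ and $(W,A,D)\cong(W,2c-A,D)$, then $P_0-c$ is an odd polynomial.*

*Proof.* Assume $c=0$. By (5), the local system of $W$ is invariant under $t\mapsto-t$. So are its conjugates, and we may take $1\in S$.

The direct image of this local system under $t\mapsto t^2$ splits into two pieces of rank $N$. Hence the index set containing $1$ for $f^2$ has at most $N\le n/k$ elements.

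The polynomial $f^2$ has the same $d$, so it has type I or II, with a parameter $k'$ divisible by $k$. Its index set has at least $\frac34\cdot 2n/k'$ elements, so $k'>k$. The $k'$-th roots of unity send $f$ to $\pm f$, and only $k$ of them fix $f$. Thus $k'=2k$ and $P_0$ is odd. ∎

## 6. The Lie algebra of an atom

**Proposition 8.** *If $f$ has no exceptional left factor, the image $\mathfrak s_W$ of $\mathfrak s$ in $\mathfrak{gl}(W)$ is $\mathfrak{sl}(W)$, or $\mathfrak{sp}(W)$, or $\mathfrak{so}(W)$ with $N\ge9$.*

### 6.1. Explicit elements

A matrix has an *edge* $j\to j'$, of *degree* $j'-j$, if its entry from $\varphi_j$ to $\varphi_{j'}$ is nonzero. Root vectors of different roots have no edge in common. Every homogeneous component of $A$ of nonzero degree lies in $\mathfrak s$.

Put $d_1=d$. Let $d_{i+1}$ be the least $s<n$ with $a_s\neq0$ that is not divisible by $\gcd(d_1,\dots,d_i)$, as long as one exists. In types I and II, $\gcd(n,d_1,d_2,\dots)=k$. Formula (1) gives
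$$b_{jl}=t_{d_i}\ne0\quad(j+l=d_i),\qquad b_{jl}=t_{2d}+\tfrac12t_d^2\,(d-1-|j-d|)\quad(j+l=2d).$$
By (2), $A$ has the following components.

* The component $X_i$ of degree $n-d_i$ has an edge from every $j<d_i$. Put $X=X_1$.
* The component $Y$ of degree $n-2d$ has every possible edge, except those from indices $j$ with $|j-d|=\kappa$, for one constant $\kappa$. If $2d>n$, no edge is missing, because $b_{n,2d-n}=0$ gives $\kappa=n-d$.

Call a component of nonzero degree *full* if no edge is missing. Its Jordan chains are complete residue classes in $(0,n)$, so their lengths differ by at most one.

If $d=2$, then $X$ has rank one on the atom containing $1$. An irreducible semisimple algebra containing a rank one nilpotent is $\mathfrak{sl}$ or $\mathfrak{sp}$ [Ka, Ch. 1]. So assume $d\ge3$.

In type II, use Lemma 5 to replace $S$ by its conjugate in the residue class $q\bmod k$. The multiples of $q$ in this class are called *holes*. No two holes are consecutive in the class. The sources of $X$ form the set $K=S\cap(0,d)$, and its targets form $K^+=S\cap(n-d,n)$. Their common size is $\mu=d/k$ if $k\ge2$, and $\mu=d-1$ if $k=1$.

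We record one special case.

(B) Suppose $k=2$, $n=2q$ and $h=x^q+cx$. Then $Y$ has degree $2$, and the hole forces $\kappa=1$. So $Y$ has two Jordan chains, each of length $N/2$.

### 6.2. The algebra $\mathfrak s_W$ is simple

Suppose it is not. Then $W$ is a tensor product of modules for the simple factors. The *width* of a factor is the range of the eigenvalues of $nD$ on it. Write $W=U_1\otimes U_2$, where $U_2$ is a widest simple factor and $b=\dim U_1\ge2$.

The set $S$ is partitioned into *fibers*. These are translates of a $b$-element set $S_1$ with minimum $0$ and maximum $w$. A root vector either acts within fibers or translates whole fibers.

By the Clebsch–Gordan rule, a nilpotent whose Jordan lengths differ by at most one lies in a single simple factor. For a full component of degree $e$, the indices that are not targets lie in an interval of length less than $|e|$. So the other factors have total width less than $|e|$, and the component belongs to $U_2$. Consequently its sources and its targets are unions of fibers, and $b$ divides its rank.

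**Case 1: type I, or $k=1$ and $2d>n$.** In type I, $b$ divides $n/k$ and every $d_i/k$. In the other case, $b$ divides $n-1$, $d-1$ and $\operatorname{rank}Y=2n-2d-1$. Either way $b=1$, a contradiction.

**Case 2: $k=1$ and $2d\le n$.** The middle part $S\cap[d,n-d]$ is a union of fibers, and it contains $d$ and $n-d$. So $d+S_1$ is a fiber.

Let $0<\sigma\in S_1$. An edge of $Y$ from $d+\sigma$ would leave the middle part, so it would translate this fiber. Then $n-d$ and $n-d+\sigma\in K^+$ would lie in one fiber, which is impossible. Hence $S_1=\{0,\kappa\}$ with $\kappa>0$.

The edge $d\to n-d$ is therefore present. It does not translate the fiber, so it lies within it. The middle part is then a single fiber, and $n-2d=\kappa\le2$.

Since $|K|=d-1$ is even, $d$ is prime to $n$. Multiplication by $d^{-1}$ now gives a root with the edge $1\to n-1$. Its root vector has rank one, which is impossible in a tensor product.

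**Case 3: type II with $k\ge2$.** Let $\nu$ be the gcd of those $d_i$ that are less than $q$. Then $h\in x^r\mathbb C[x^\nu]$, where we may take $0<r<\nu$, since $\gcd(\nu,q)=1$ by the maximality of $k$.

A tiling by translates of $S_1$ is determined greedily from either end. The part of our residue class below each $d_i<q$ is tiled. By the Euclidean algorithm, so is the part below $\nu$. In particular $w<\nu$. Extend this tiling with period $\nu$, and call the result the *standard* tiling. The fibers in $(0,q-r)$ are standard tiles. The fibers in $(n-q+r,n)$ are their translates by $n-q+r$.

Choose $j\ne q$ in the standard tile containing the hole $q$, and write $j=q-r+j'$ with $0<j'<\nu$. Then $j\in S$. Its position in its fiber differs from its position in its standard tile, since otherwise the fiber would contain $q$.

We now use Davenport's Wronskian argument. Since $j<kq$, the polynomial $\Phi_j$ is also the polynomial part of $h^{j/q}$. The polynomial $h\Phi_j'-(j/q)h'\Phi_j$ is divisible by $x^{r+j'-1}$. It is nonzero, because otherwise $h$, and hence $Q$, would be a perfect power. Its degree is $q-1-l$, where $x^{-l}$ is the order of growth of $\Phi_j-h^{j/q}$. Therefore
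$$l\le q-r-j',\qquad j+l\equiv0\bmod\nu,\qquad j+l\le2q-2r<kq.$$
Since $z^j-h^{j/q}=O(x^{j-kq})$, it follows that $b_{jl}\ne0$. So $A$ has the edge $j\to n-l$.

The position of $n-l$ in its fiber is the standard position of $j$. Thus this edge changes position, and so it lies within a fiber. Hence
$$q>\nu>w\ge n-j-l\ge n-2q+2r.$$
This forces $n=2q$ and $k=2$. The set $S\cap(q-r,q+r)$ is a union of fibers, but it is too short to contain one. So it is empty. As $r$ is odd, $r=1$.

Put $u=q+2$. Multiplication by $u$ permutes the simple factors, so $D$ and $D^{(u)}$ give the same list of widths. The sum of the widths is $2q-2$.

Suppose the first fiber lies below $q/2$. There $nD^{(u)}=2nD+q$, so the width of each factor of $U_1$ doubles. Then $u$ must move $U_2$, and the width of $U_2$ is at most $2w$. This gives $3w\ge2q-2$, contradicting $w<q/2$.

So $\nu>q/2$. Since $\nu\mid q-1$, we get $\nu=q-1$, and we are in case (B). The edge found above has degree less than $\nu$ and congruent to $2$ modulo $\nu$, so it belongs to $Y$. Hence the two chains of $Y$ are the fibers, $U_1$ is a single factor, and $\dim U_2=2$.

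Multiplication by $u$ changes the root degree $q+1$ of $U_2$ into $2$ modulo $n$. It therefore exchanges $U_1$ and $U_2$. Thus $q=5$, and $f=(x^5+cx)^2+c'$ is exceptional. This is a contradiction.

### 6.3. Self-dual atoms

Suppose that $W$ is self-dual for $\mathfrak s$ and $N\ne2,4$. We claim that $k\le2$ and that $P_0$ is odd up to a constant.

Suppose $k\ge3$. In type II, the runs of $S$ before the first hole and after the last hole have lengths $\lfloor q/k\rfloor$ and $q-1-\lfloor q/k\rfloor$. These are positive and unequal, so the spectrum of $D$ is not symmetric. This excludes type II.

In type I, let $r,r^*$ be the exponents of two opposite weights, and let braces denote fractional parts. By Lemma 5, for every unit $u$,
$$\{ur\}+\{ur^*\}=1+\frac{2\{u/k\}-1}{N}.$$
So $r+r^*$ is not an integer, and all its unit multiples are at distance less than $1/N$ from $\mathbb Z$. Every nonintegral rational has a unit multiple at distance at least $1/6$ from $\mathbb Z$. Hence $N\in\{3,5\}$.

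Now take $r=r^*$. Then $|\{ur\}-\frac12|<\frac16$ for all $u$. This forces $r=\frac12$, which contradicts $k\ge3$.

So $k\le2$ and $S=n-S$. The invariant form is then $\langle\varepsilon\,\cdot,\cdot\rangle$, where $\varepsilon$ is diagonal and anticommutes with the traceless part of $A$. Lemma 7 proves the claim.

We may now take $\varepsilon\varphi_j=e^{\pi ij/k}\varphi_j$. The form is alternating if $k=1$ and symmetric if $k=2$. Two consequences follow.

* If $W$ is orthogonal and $N\le8$, then $k=2$. Since $\deg P_0$ is odd and $N$ equals $p$ or $p(q-1)$, we get $3\le\deg P_0\le9$. So $f$ is exceptional. (The orthogonal case $N=4$ is not simple.)
* $W$ is not the 14-dimensional symplectic module of $\mathfrak{sp}_6$. Otherwise $k=1$ and $n$ is odd, so $D^{(2)}-2D$ has exactly two eigenvalues on $W$. But the weights $\pm e_i,\ \pm e_1\pm e_2\pm e_3$ never take exactly two values.

### 6.4. The remaining simple algebras

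The weights of $W$ have multiplicity one. By Howe's classification [Ho, §4.6], $W$ is, up to duality, one of the following:

* a standard module of a classical algebra;
* the 7-dimensional module of $G_2$, the spin module of $\mathfrak{so}_7$, or the above module of $\mathfrak{sp}_6$;
* $\mathrm{Sym}^i\mathbb C^2$ with $i\ge3$, or $\mathrm{Sym}^i\mathbb C^M$ with $i\ge2$ and $M\ge3$;
* $\bigwedge^i\mathbb C^M$ with $M\ge5$ and $2\le i\le M-2$, or a minuscule module of $E_6$ or $E_7$;
* a half-spin module of $\mathfrak{so}_{2r}$ with $r\ge5$, or its restriction to $\mathfrak{so}_{2r-1}$.

Section 6.3 excludes the second item and $\mathfrak{so}_N$ with $N\le8$. We exclude the last three items.

For $\mathrm{Sym}^i\mathbb C^2$, the element $X$ has a single chain, so its degree $e=n-d$ satisfies $3e<n$. Then $Y\ne0$ has degree $2e-n<-e$, which is impossible in $\mathfrak{sl}_2$.

Two distinct roots of equal degree have no common source. In $\mathrm{Sym}^i\mathbb C^M$ any two roots have a common source, so $X$ is a root vector. It has chains of lengths $i+1$ and $1$, so it is not full.

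In the last two items we work in a simply laced algebra, enlarging $\mathfrak{so}_{2r-1}$ to $\mathfrak{so}_{2r}$ if necessary. Roots of equal degree do not differ by a root, so they form a Dynkin diagram.

Any two orthogonal roots have a common source, except for pairs of the form $e_a\pm e_b$ in the spin case. This is immediate for exterior powers and spinors. For $E_6$ and $E_7$, conjugate the pair into a subalgebra $\mathfrak{sl}_6$ for which $W$ contains $\bigwedge^2\mathbb C^6$.

So a nonzero homogeneous element of nonzero degree has one of four diagrams:

* $A_1$: it is a root vector, of rank at least $3$ and less than $N/3$;
* $A_2$: its longest chains have length $3$, and it also has chains of length $1$;
* $D_2$ (spin case only): all chains have length $2$;
* $D_3$ (spin case only): all chains have length $4$.

Outside the spin case, every full component is therefore a root vector.

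In the spin case, the ranks of full components are multiples of $N/4\ge4$. The divisibility argument of Case 1 then leaves only type II with $2d\le n$, where $X^2=0$. If $X$ had diagram $D_2$, the middle part $S\cap[d,n-d]$ would be empty. Then $k\ge2$ and $n-2d\le k$, which forces case (B). But there $Y$ has chains of length $N/2\ge8$.

So in all cases $X$ is a root vector, for a root $\lambda$. Every root has exactly $\mu\ge3$ edges, and $N>3\mu$. The coroot $\lambda^\vee$ equals $-1$ on $K$, $0$ on the middle part, and $1$ on $K^+$. Counting the middle part gives
$$n-2d\ge(N-2\mu-1)k\ge d-1.\tag{8}$$
Hence every edge of $Y$ raises $\lambda^\vee$ by $1$, except a possible edge from $d$, which preserves it.

Our residue class has $2\mu$ elements in $(0,2d)$ other than $d$. At most two of them fail to be sources of $Y$ on $J_f$. A source is not a hole: an edge from $q<2d$ would end at a multiple of $q$, giving $q\mid2d$.

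The number of edges of $Y$ on $W$ is a multiple of $\mu$, so it equals $2\mu$. All edges of one root change $\lambda^\vee$ by the same amount, so there is no edge from $d$. Thus all these $2\mu$ elements are sources, and $Y$ involves exactly two roots, each pairing to $1$ with $\lambda^\vee$.

*Suppose these two roots form $A_2$.* Their sum is $\lambda$, so $n=3d$ and $N\le3\mu+2$. This excludes the spin case. Since $d\mid n$ and $d>k$, the number $d_2$ exists. The full component $X_2$ has rank greater than $\mu$, a contradiction.

*Suppose they form $D_2$*, say $e_1\pm e_2$. Then $N=4\mu$, and every index is a source or a target of $Y$. If $k=1$, the index $d$ is neither, by (8). So $k\ge2$, and only holes lie between the sources and the targets. There is thus exactly one hole, so $p=1$ and $q=N+1$. From $q>2d=2\mu k$ we get $k=2$.

The degree of $2e_1$ is $2(n-2d)\equiv2\bmod q$. By Lemma 5, the units modulo $q$ permute the vectors $\pm2e_a$ and multiply their degrees. So there are at most $2r$ units. But $q=2^{r-1}+1\ge17$, and the $2(r-1)$ units $\pm2^i$ form a proper subgroup, because one of $3$ and $5$ is a unit outside it. So there are at least $4(r-1)>2r$ units.

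This contradiction completes the proof of Proposition 8. ∎

## 7. Proof of Theorem 2

Let $\frac12+\rho(W)$ be the mean exponent of an atom $W$.

**Lemma 9.**

*(a) If two atoms are $\mathfrak s$-isomorphic and $A$ has at least three eigenvalues on them, they have the same $\rho$.*

*(b) Distinct atoms $W_1,W_2$ of one polynomial, of dimension $N\ge3$, are not $\mathfrak s$-isomorphic.*

*(c) If such atoms are $\mathfrak s$-dual and $N\le4$, then $N=3$, the operator $A$ has three eigenvalues on each, and $\rho(W_2)=-\rho(W_1)\ne0$.*

*Proof.* In types I and II, the local system of an atom is the direct image under $P_0$ of a rank one system ramified at most at $0$ and $\infty$. In type II a similar direct image under $P$ is removed.

Call $P_0(0)$ the *special value*. At any other $c$, the local monodromy depends only on $P_0$ and $P$, and its spectrum is stable under conjugation. So the mean of $\Lambda$ on $\ker(A-c)$ is $\frac12$. In type T, and when $k\le2$, this holds for every $c$.

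An $\mathfrak s$-isomorphism shifts $A$ by a scalar and shifts $\Lambda$ by the difference of the $\rho$'s. In (a), some eigenspace is nonspecial for both atoms, so this difference is zero.

In (b) and (c), the two exponent sets agree up to translation and reflection. They are distinct, so they are not both symmetric about $\frac12$. By Lemma 6, the atoms have the same type, I or II, with the same $P_0$ and $P$, and one of them has $k\ge3$.

They also have the same special value. Indeed, a polynomial cannot become a perfect power after subtracting each of two different constants, as one sees by counting the zeros of its derivative. Hence $A$ has the same spectrum, with multiplicities, on both atoms.

In (b), the shift of $A$ is therefore zero. Since $A$ is not scalar, it has a nonspecial eigenvalue. So the exponent sets coincide, a contradiction.

In (c), the common spectrum of $A$ is symmetric. In type II with $k\ge3$ and $N\le4$, we have $p=1$ and $Q=x^{q-k}(x+c)^k$. The multiplicities are then $N-1$ and $1$, which is not symmetric. So both atoms have type I, and the exponent set of each is determined by $\rho$.

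Put $\tau=\rho(W_1)+\rho(W_2)$. The means of $\Lambda$ on paired eigenspaces add up to $1+\tau$. If $\tau\ne0$, there are just two eigenspaces, paired with each other, and both special means equal $\frac12+\tau$. Then $\rho(W_1)=\rho(W_2)$, a contradiction.

So $\tau=0$, and the pairing $\langle\,,\rangle$ also makes $W_1$ and $W_2$ dual. Comparing the two dualities gives $(W_2,A,D)\cong(W_2,2c-A,D)$. By Lemma 7, $N$ is odd. The remaining assertions follow. ∎

Call visible atoms $W$ of $f$ and $W'$ of $g$ *matched* if there is a module isomorphism $\iota:W\to W'$ with $\beta\iota=\alpha$. Let $U\subset J_f$ be the sum of the matched atoms.

By $(*)$, there is a constant $c\neq0$ such that $\Delta\Phi=\Delta\Psi$ whenever $\Phi'=u\in U$ and $\Psi'=c\,\iota u$. So the submodule
$$Z_{\rm ex}=\operatorname{span}\{u\otimes\iota v-v\otimes\iota u:\ u,v\in U\}\subset Z'$$
comes from exchange forms.

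If $R$ spans a one-dimensional submodule of $Z'$, then (4) shows that $\eta_R$ is a Darboux form. By (7) and Theorem 1, it remains to prove that every simple $M\subset Z'$ with $\dim M>1$ lies in $Z_{\rm ex}$.

**The types of the factors.** The simple Lie algebras in Proposition 8 are pairwise non-isomorphic, apart from $\mathfrak{sl}_2=\mathfrak{sp}_2$. Their automorphisms preserve the standard module up to duality. So two atoms on which the same simple ideal acts are $\mathfrak s$-isomorphic or $\mathfrak s$-dual.

For two such atoms, the tensor product decomposes into the symmetric and exterior squares, or into the adjoint module, with any invariant line split off. Every other product of atoms is simple.

We claim that the unordered pair of $\mathfrak s$-types of $W,W'$ is the same for all visible products $W\otimes W'$ containing a copy of $M$. Only two coincidences could prevent this.

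The first is $\bigwedge^2\mathbb C^4\cong\bigwedge^2(\mathbb C^4)^*$ for $\mathfrak{sl}_4$. It would require two dual four-dimensional atoms of $f$, which Lemma 9(c) excludes.

The second is $\bigwedge^2\mathbb C^3\cong\mathbb C\otimes(\mathbb C^3)^*$ for $\mathfrak{sl}_3$. Suppose that $M$ occurs both in $W\otimes W'$ and, say, in $W_0\otimes W''$ with $\dim W_0=1$. By (3), $W_0$ has exponent $\frac12$. Taking the mean of $D$ on $M$ gives $\rho(W)+\rho(W')=\rho(W'')$. But Lemma 9 gives $\rho(W)=\rho(W')=-\rho(W'')\ne0$. This contradiction proves the claim.

**The relation.** Let $E,E'$ be the duals of these two $\mathfrak s$-types. The embedding of $M$ is given by scalars $c_{W,W'}$, not all zero. Form
$$T=\sum c_{W,W'}\,v_W\cdot v_{W'},$$
where the product is taken in $E\otimes E'$ if $E\not\cong E'$, and in the relevant square $\mathrm{Sym}^2E$ or $\bigwedge^2E$ otherwise. The condition $M\subset Z$ says that $T$ is $\mathfrak s$-invariant.

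A nonzero invariant can occur here only if $E'\cong E^*$ and $\dim E\ge3$, and it has rank $\dim E$. In that situation Lemma 9(b) shows that $T$ has at most two terms, and only one if $E\cong E'$. So $T$ has rank at most $2$. Thus $T=0$ in all cases.

By $(**)$, the equation $T=0$ splits according to the unordered pair of $\mathfrak g$-isomorphism classes of $W,W'$. Each class occurs at most once in each polynomial. So each nontrivial piece of the equation has one of two forms:

* $v_W\wedge v_{W'}=0$, with $W\cong W'$;
* $c_1\,v_{W_1}v_{W_2'}+c_2\,v_{W_2}v_{W_1'}=0$, with $W_i\cong W_i'$ and $W_1\not\cong W_2$.

In both cases the isomorphic atoms have proportional vectors, so they are matched. The relation is unique up to a scalar, and it is the one supplied by $Z_{\rm ex}$. Hence $M\subset Z_{\rm ex}$. ∎

**Corollary 10.** *If $f$ and $g$ are indecomposable and $n\ne m$, the orbit of $\delta$ spans $H_1(F^{-1}(t),\mathbb Q)$.*

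*Proof.* Here $Z_f=Z_g=0$. Since both polynomials have a Morse point, Lemma 6 shows that every exponent set is symmetric about $\frac12$. It generates $\frac1n\mathbb Z/\mathbb Z$ for $f$ and $\frac1m\mathbb Z/\mathbb Z$ for $g$. So no atom of $f$ is $\mathfrak s$-isomorphic or $\mathfrak s$-dual to an atom of $g$. Hence $Z'=0$. ∎

## 8. A fourth mechanism

Take $f=x^6-3x^2+2$, which is exceptional, $g=\frac12(y^3-3y)+1$, and $o=(1,1)$. Then
$$F=\tfrac12(u^3-3u)-3v^2+3,\qquad u=y+2x^2,\quad v=x(y+x^2).$$
The point $o$ maps to $(u,v)=(3,2)$, a regular point of the right-hand side. So the image of $\delta$ is null-homotopic in its level curve, and $\omega=u\,dv$ is a tangential center. We have $d\omega=R\,dx\wedge dy$ with $R=x^2-y$.

The only right factors critical at $1$ are $f$ and $g$ themselves, so all composition forms are relatively exact.

The reduced permutation representation of $g$ is irreducible of rank two and is ramified at $t=2$. The constituents for $f$ have ranks three and two, and the latter is unramified at $t=2$. There is no common constituent, so $\Delta\Phi=\Delta\Psi$ forces both sides to vanish. Hence exchange forms are relatively exact too.

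A nonzero Darboux class spans a subconnection of rank one. By Proposition 4, it lies in $M_1(\theta)$, where $M_1$ is the sum of the one-dimensional submodules of $J$. The operators $A$ and $D$ commute on $M_1$. However, $DR=\frac56R$, while $(A-3)R=1-2x^4+x^2y$ has $D$-eigenvalue $\frac76$. So $R\notin M_1$, and $\omega$ is not generated by the three mechanisms of Theorem 2.
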